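\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem (Ang)}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\pps}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf d}
\newcommand{\tm}{\widetilde m}
\newcommand{\col}{\operatorname{col}}

\title[The $\mathfrak{sl}_n$ boundary Toda CFT]{Higher equations of motion and BPZ equations in the $\mathfrak{sl}_n$ boundary Toda conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$, we derive an exact differential equation of order $n$ for correlation functions of the probabilistic $\mathfrak{sl}_n$ boundary Toda theory that contain a degenerate and a semi-degenerate field. No relation is imposed between the cosmological constants at the degenerate field. For the two boundary conditions that are expected to preserve higher-spin symmetry, the equation is the homogeneous ${}_nF_{n-1}$ equation, for all $\gamma\in(0,\sqrt2)$. This extends the $\mathfrak{sl}_3$ equations of Cercl\'e and Huguenin to all ranks. It also corrects them: for other boundary conditions there is an additional term, and we show that it does not vanish in general.
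\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Boundary Toda CFT and its differential equations}

\subsubsection{From Liouville to Toda theories}
A correlation function of a conformal field theory (CFT) that contains a degenerate field is expected to solve a Belavin--Polyakov--Zamolodchikov (BPZ) equation. For Liouville theory this was proved by Kupiainen--Rhodes--Vargas \cite{KRV1} on the sphere and by Ang \cite{Ang} on the half-plane. In the second case the two cosmological constants next to the degenerate field must be related. Otherwise the equation acquires a right-hand side and is called a higher equation of motion \cite{BW,C1}.

For the $\mathfrak{sl}_n$ Toda theory on the sphere, Fateev and Litvinov \cite{FL} predicted a hypergeometric equation of order $n$. To our knowledge, the only Toda case treated in the probabilistic model is $n=3$, by Cercl\'e--Huang \cite{CHg} on the sphere and by Cercl\'e--Huguenin \cite{CH1,CH2} on the half-plane. (Dotsenko--Fateev integrals of general rank are studied in \cite{C2}.) These proofs construct the descendants for the $W_3$ algebra one level at a time. In \cite{CH2} the third level is computed only when $\mu_2$ has no jump at the degenerate field. Here we treat all $n$ and all jumps at the degenerate field.

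\subsubsection{The setting}
Let $n\ge2$ and $r=n-1$. Let $e_1,\dots,e_r$ be the simple roots of $\mathfrak{sl}_n$, with $|e_i|^2=2$, and let $\omega_1,\dots,\omega_r$ be the dual basis. Put $h_0=\omega_1$ and $h_i=h_{i-1}-e_i$. For $\gamma\in(0,\sqrt2)$ and $\chi\in\{\gamma,\frac2\gamma\}$ set
\[
q=\gamma+\tfrac2\gamma,\quad Q=q\sum_i\omega_i,\quad \Delta_\alpha=\ps{\tfrac\alpha2,Q-\tfrac\alpha2},\quad g=\tfrac{\gamma^2}2,\quad \theta=\tfrac{\gamma\chi}2,\quad\tau=\tfrac\gamma\chi .
\]
We study $\ps{V_\beta(t)\mathbf V}$, where $t\in\R$ and $\beta=-\chi\omega_1$. The product $\mathbf V$ is one of the following:
\begin{itemize}
\item $V_\alpha(p)V_{\alpha'}(p')V_{\beta^*}(s)$ with distinct $p,p',s\in\R$;
\item $V_\alpha(p)V_{\beta^*}(s)$ with $p\in\HH$ and $s\in\R$. We then set $p'=\bar p$ and $\alpha'=\alpha$.
\end{itemize}
The semi-degenerate weight is $\beta^*=\kappa\omega_\iota$, with $\iota=r$ (\emph{case A}) or $\iota=1$ (\emph{case B}).

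A weight $\alpha$ is \emph{admissible} if $\ps{Q-\alpha,e_i}>0$ for all $i$. We assume the Seiberg bounds: $\alpha,\alpha',\beta^*$ are admissible and
\[
N_i:=\tfrac1\gamma\ps{2Q-\alpha-\alpha'-\beta^*-\beta,\omega_i}<0\qquad(1\le i\le r).
\]
The bulk cosmological constants $\mu_{B,i}$ are positive. The boundary ones $\mu_i(x)$ have nonnegative real part and are constant between consecutive insertions on $\R\cup\{\infty\}$. As in \cite{CH2}, we assume that $\mu_i$ has no jump at $s$ for $i\ne\iota$. We write $\mu_{L,i}=\mu_i(t^-)$ and $\mu_{R,i}=\mu_i(t^+)$.

Define
\[
\zeta(x)=\frac{(x-p)(s-p')}{(x-p')(s-p)},\quad v(x)=\frac{(x-p)(x-p')}{p-p'},\quad k(x,y)=\frac{\zeta(x)}{\zeta(x)-\zeta(y)} .
\]
Put $z=\zeta(t)$ and $D=z\partial_z=v(t)\partial_t$. On an interval of $\R\setminus\{p,p',s\}$, with any choice of branches, set
\[
\pps{O}=(t-p')^{2\Delta_\beta}z^{-\frac\chi2\ps{\omega_1,\alpha}}(1-z)^{-\frac\chi2\ps{\omega_1,\beta^*}}\ps{O\,\mathbf V},\qquad \mc H=\pps{V_\beta(t)} .
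\]
The hypergeometric operator of order $n$ is
\begin{gather*}
\mc L=\prod_{m=0}^r(D-u_m)-z\prod_{m=0}^r(D+A_m),\\
u_m=\tfrac\chi2\ps{Q-\alpha,h_0-h_m},\qquad A_m=A_*+\tfrac\chi2\ps{\alpha-Q,h_0}+\tfrac\chi2\ps{\alpha'-Q,h_m}.
\end{gather*}
In case A we take $A_*=\frac{\chi}{2n}(\kappa-r\chi)$ and $\mc G=\mc H$. In case B we take $A_*=1-\frac bn$ and $\mc G=(1-z)^{b-1}\mc H$, where $b=\frac\chi2(\kappa-\chi)$.

\subsection{Higher equations of motion}
For $\gamma<1$ let
\begin{equation}\label{c1}
c(\mu,\mu';\mu_B)=\frac{\Gamma(g)\Gamma(1-2g)}{\Gamma(1-g)}\left(\mu^2+\mu'^2-2\mu\mu'\cos\pi g-\mu_B\sin\pi g\right).
\end{equation}
For $\gamma>1$ write $\mu=\sqrt{\mu_B/\sin\pi g}\,\cos\vartheta$ with $|\Re\vartheta|\le\frac\pi2$, do the same for $\mu'$, and let
\begin{equation}\label{c2}
c(\mu,\mu';\mu_B)=C(\gamma,\mu_B)\left(\cos(\vartheta/g)+\cos(\vartheta'/g)\right).
\end{equation}
The constant $C(\gamma,\mu_B)>0$ is constructed in Section~\ref{sec:large}. Put $\hat\gamma=\min(2\gamma,\frac2\gamma)$ and $c_i(x)=c(\mu_i(x),\mu_i(x);\mu_{B,i})$. Three kinds of boundary fields enter the equation:
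\begin{align*}
\mc W_0(t)&=\begin{cases}c(\mu_{L,1},\mu_{R,1};\mu_{B,1})\,V_{\beta+\hat\gamma e_1}(t)&\text{if }\chi=\gamma,\\ (1-g)(\mu_{L,1}+\mu_{R,1})\,V_{\beta+\gamma e_1}(t)&\text{if }\chi=\frac2\gamma,\end{cases}\\
\mc J_i(t)&=(\mu_{R,i}-\mu_{L,i})\,V_{\beta+\gamma e_i}(t)&&(2\le i\le r),\\
\mc W_i(x)&=\mu_{i+1}(x)c_i(x)V_{\hat\gamma e_i+\gamma e_{i+1}}(x)-\mu_i(x)c_{i+1}(x)V_{\gamma e_i+\hat\gamma e_{i+1}}(x)&&(1\le i<r).
\end{align*}

\begin{theorem}\label{thm:hem}
Let $n\ge2$, $\gamma\in(0,\sqrt2)\setminus\{1\}$ and $\chi\in\{\gamma,\frac2\gamma\}$. In the sense of distributions in $t$, $\mc L\mc G$ is given by \eqref{RA} in case A and by \eqref{RB} in case B. These expressions are finite sums of derivatives of absolutely convergent integrals of correlation functions. Each of these correlation functions contains one of the fields $\mc W_0$, $\mc J_i$, $\mc W_i$.
\end{theorem}

The fields $\mc J_2$ and $\mc W_0$ correspond to the singular vectors of levels one and two in \cite{CH2}. For $\chi=\frac2\gamma$, and for $\chi=\gamma<1$, the constant in $\mc W_0$ agrees with the one found there. For $\chi=\gamma>1$ this term is stated in \cite{CH2} to be absent, whereas we find it with a reflected weight. The fields $\mc W_i$ with $i\ge1$ are integrated over the whole boundary and have no counterpart in \cite{CH2}.

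\subsection{BPZ equations for the correlation functions}

\subsubsection{The homogeneous equation}
Call a boundary arc \emph{Neumann} if all the $\mu_i$ vanish on it. Call it \emph{dual} if on it
\[
\mu_i=\mu_i^*:=\sqrt{\tfrac12\mu_{B,i}\cot(\pi\gamma^2/4)}\qquad\text{for all }i .
\]

\begin{theorem}\label{thm:bpz}
Let $n\ge2$ and $\gamma\in(0,\sqrt2)$. Suppose that each component of $(\R\cup\{\infty\})\setminus\{p,p'\}$ is Neumann or dual. Take $\chi=\frac2\gamma$ if $t$ is on a Neumann arc, and $\chi=\gamma$ if $t$ is on a dual arc. Then, in both cases A and B, $\mc G$ is real-analytic in $t$ and $\mc L\mc G=0$.
\end{theorem}

The Seiberg bounds can be met, by taking $\alpha,\alpha'$ close to $Q$, exactly when $r\chi<\kappa<q$ in case A and $\chi<\kappa<q$ in case B. So for $n\ge3$ case A, which is the one considered in \cite{CH2}, is empty when $\chi=\frac2\gamma$. Case B is non-empty for all $n$, $\gamma$ and $\chi$.

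\subsubsection{The case $n=3$}
For $n=3$, \cite[Theorem 1.4]{CH2} (we refer to the version of March 2025) asserts the homogeneous equation in case A when the constants at $t$ satisfy
\begin{equation}\label{old}
\mu_{L,2}=\mu_{R,2},\qquad \mu_{L,1}^2+\mu_{R,1}^2-2\mu_{L,1}\mu_{R,1}\cos\pi g=\mu_{B,1}\sin\pi g\qquad(\chi=\gamma).
\end{equation}
The next result shows that a hypothesis along the whole boundary, as in Theorem~\ref{thm:bpz}, cannot be avoided.

\begin{theorem}\label{thm:three}
Let $n=3$ and $\chi=\gamma\ne1$. In case A, under \eqref{old},
\begin{equation}\label{three}
\mc L\mc H=g^2\int_\R v(x)^2\,k(t,x)\,(1-\zeta(x))\,\pps{\mc W_1(x)V_\beta(t)}\,dx .
\end{equation}
Suppose that $p,p'$ are real, $z>0$ and $\mu_1\equiv\mu_1^*$. Suppose also that $\mu_2=\mu_2^*$ on $\{\zeta>0\}$, and that $\mu_2$ takes any other nonnegative value on $\{\zeta<0\}$. Then \eqref{old} holds, but $\mc L\mc H$ vanishes nowhere.
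\end{theorem}

The term \eqref{three} comes from three screening charges meeting at a boundary point, a configuration that two-point fusion estimates do not control. Its presence agrees with the physics literature. The Neumann and dual conditions, with the same value of $\mu_i^*$, are the $W$-invariant boundary conditions of Fateev--Onofri \cite[(21) and (23)]{FO}. The same rigidity is known for affine Toda theories \cite{BCDR,BB}.

\subsubsection{Method and perspectives}
We do not construct $W$-descendants. Instead we show that certain iterated integrals, with at most one variable for each simple root, satisfy a first-order system. This is in the spirit of Aomoto's treatment of the Selberg integral \cite{Ao}, and the kernels are of the type used by Schechtman--Varchenko \cite{SV}. Gaussian integration by parts and the freezing mechanism come from \cite{KRV1}. We combine freezing with power counting in the style of Weinberg \cite{We}, so as to control any number of colliding points. For $\gamma>1$ we also use the radial decomposition of \cite{DMS,KRV2} and Ang's theorem for $n=2$.

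We do not evaluate $C(\gamma,\mu_B)$, we do not treat the inhomogeneous equation at $\gamma=1$, and we do not compute structure constants.

\section{Background and preliminaries}

\subsection{Probabilistic definition of the correlation functions}
Let $d(x,y)=|x-y|/\sqrt{(1+|x|^2)(1+|y|^2)}$ and $d_\rho^2=1-(1-\rho^2)(1-d^2)$. Let $X_\rho$ be the $\R^r$-valued Gaussian field on $\C$ with independent coordinates of covariance
\[
G_\rho(x,y)=-\ln d_\rho(x,y)-\ln d_\rho(x,\bar y).
\]
Expand the logarithm in powers of the positive definite kernel $1-d^2$. This shows that $X_\rho$ exists, is smooth, and can be taken with independent increments as $\rho\downarrow0$. For $\mathbf c\in\R^r$ put
\[
U_\alpha(x)=\rho^{|\alpha|^2/4}(1+|x|^2)^{-\Delta_\alpha}e^{\frac12\ps{\alpha,X_\rho(x)+\mathbf c}} .
\]
Set $V_\alpha(x)=U_\alpha(x)$ for real $x$, and $V_\alpha(x)=U_\alpha(x)U_\alpha(\bar x)$ otherwise. Then
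\[
\ps{O}_\rho=\int_{\R^r}e^{-\ps{Q,\mathbf c}}\,\E\big[O\,e^{-\mc P}\big]d\mathbf c,\qquad \mc P=\sum_i\Big(\mu_{B,i}\int_\HH V_{\gamma e_i}+\int_\R\mu_iV_{\gamma e_i}\Big).
\]

A \emph{configuration} is the set of insertion points together with their mirror images, each point $x$ carrying its weight $\alpha_x$. Our configurations consist of the \emph{fixed points} $p,p',s,t$ and of \emph{particles}. A particle of \emph{colour} $i$ has weight $\gamma e_i$. We give $t$ the colour $0$. The correlation function of a configuration is denoted by $\Psi_\rho$.

For distinct points and under the Seiberg bounds, $\Psi_\rho$ converges as $\rho\to0$ to
\begin{equation}\label{girs}
\Psi=\prod_x(1+|x|^2)^{-\Delta_{\alpha_x}}\prod_{\{x,y\}}d(x,y)^{-\frac12\ps{\alpha_x,\alpha_y}}\int e^{\ps{\mathbf s,\mathbf c}}\,\E\big[e^{-\mc P}\big]d\mathbf c .
\end{equation}
Here $\mathbf s=\frac12\sum_x\alpha_x-Q$, and $\mc P$ is now the Gaussian multiplicative chaos potential of the field shifted by $\frac12\sum_x\alpha_xG_0(\cdot,x)$. The limit is M\"obius covariant. Up to a global constant it does not depend on the background metric, so it is the correlation function of \cite{CH2}. For these standard facts see \cite{HRV,CH0}. We also use Kahane's inequality and the finiteness of all negative moments of chaos masses \cite{RV}.

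The integral in \eqref{girs} is dominated by keeping in $\mc P$ only the mass of a ball away from the points. It is therefore bounded, and it is continuous in any parameter for which $\mc P$ is continuous in probability. This applies to $\gamma$, to the cosmological constants and to the positions of distinct points. It also gives the following fact.

\begin{lemma}\label{lem:ope}
Suppose that a group of points of fixed shape shrinks to a real point $a$, and that its total weight is admissible. Divide $\Psi$ by the product of the factors $|x-y|^{-\ps{\alpha_x,\alpha_y}/2}$ over the pairs in the group. The quotient is bounded and converges to the correlation function with the total weight inserted at $a$.
\end{lemma}

\begin{proof}
Take a half-disk around $a$ of twice the size of the group. Its mass tends to $0$ in probability, by scaling and admissibility. Outside it, the densities converge and are bounded by a constant times their limits.
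\end{proof}

\subsection{Gaussian integration by parts}
Let $\nu_i$ be the measure on $\C$ equal to $-\mu_i(x)dx$ on $\R$ and to $-\mu_{B,i}d^2x$ on $\C\setminus\R$. We use the following convention. The expression $\sum_yf(y)\Psi$ is the sum of $f(y)\Psi$ over the points of the configuration, plus $\sum_i\int f(y)\Psi^{i,y}\nu_i(dy)$, where $\Psi^{i,y}$ has an extra factor $V_{\gamma e_i}(y)$ and $\alpha_y=\gamma e_i$. We write $\sum^{(i)}$ for the part of colour $i$.

Translating $\mathbf c$ gives the KPZ identity
\begin{equation}\label{kpz}
\textstyle\sum^{(i)}_y\Psi_\rho=N_i\Psi_\rho,\qquad\text{that is,}\qquad\sum_y\alpha_y\Psi_\rho=2Q\Psi_\rho .
\end{equation}

Let $\partial_x$ be the real derivative for a real point and the Wirtinger derivative otherwise. Put
\[
\varkappa_\rho=(1-\rho^2)\frac{d^2}{d_\rho^2}\in[0,1],\qquad w(x)=v(x)\Big(\frac1{x-p'}-\frac{\bar x}{1+|x|^2}\Big).
\]
The function $w$ is bounded, and $v(x)$ times the Wirtinger derivative of $\ln d_\rho^2(x,y)$ in $x$ equals $\varkappa_\rho(x,y)(k(x,y)+w(x))$. Gaussian integration by parts therefore gives, when the functions $\mu_i$ are held fixed,
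\[
(v\partial_x+\Delta_{\alpha_x}v')\Psi_\rho=\Big(\Delta_{\alpha_x}(1+2w(x))-\tfrac12\sum_{y\ne x}\ps{\alpha_x,\alpha_y}\varkappa_\rho(x,y)\big(k(x,y)+w(x)\big)\Big)\Psi_\rho .
\]
By \eqref{kpz} this can be written
\begin{equation}\label{ibp}
(v\partial_x+\Delta_{\alpha_x}v')\Psi_\rho=\Big(\Delta_{\alpha_x}-\tfrac12\sum_{y\ne x}\ps{\alpha_x,\alpha_y}k_\rho(x,y)\Big)\Psi_\rho,
\end{equation}
where $k_\rho(x,y)=\varkappa_\rho(x,y)k(x,y)-(1-\varkappa_\rho(x,y))w(x)$.

\subsection{Chains}
We will use
\begin{equation}\label{kid}
k(x,p)=1,\quad k(x,p')=0,\quad k(x,y)+k(y,x)=1,\quad k(x,y)\zeta(y)=-\zeta(x)k(y,x).
\end{equation}
Let $x_0=t$. For $0\le j\le m\le r$ define the \emph{chains}
\[
K_{j,m}=\prod_{i=j}^{m-1}k(x_i,x_{i+1}),\qquad \widetilde K_m=K_{0,m}\,\zeta(x_m).
\]
The \emph{variables} of such a chain are the $x_i$ with $\max(j,1)\le i\le m$. Its \emph{edges} are the pairs $(x_i,x_{i+1})$ with $j\le i<m$. It is \emph{rooted} if $j=0$ and \emph{free} otherwise. For a function $K$ with a given list of variables, put
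\[
[K\,|\,O]=\int K\ \pps{O\prod_iV_{\gamma e_i}(x_i)}\prod_i\nu_i(dx_i),\qquad [K]=[K\,|\,V_\beta(t)] .
\]
Write $F_{j,m}=[K_{j,m}]$ and $\widetilde F_m=[\widetilde K_m]$, with the value $0$ when $m=r+1$. These integrals converge absolutely by Lemma~\ref{lem:simple}. We have $F_{0,0}=\mc H$, $\widetilde F_0=z\mc H$, and $F_{j,j}=N_j\mc H$ for $j\ge1$.

The following identity is the reason for this choice of kernels.

\begin{lemma}\label{lem:anti}
Let $f_L$ be $1$ or $k(a,\cdot)$. Let $(f_R,f_R^*)$ be $(1,0)$, $(\zeta,1)$ or $(k(\cdot,a'),k(a',\cdot))$. Then
\begin{align*}
\Omega(x,y)&:=f_L(x)f_R(x)\big(f_L(y)-2k(x,y)+f_R^*(y)\big)\\
&\phantom{:}=f_L(y)k(y,x)f_R(x)-f_L(x)k(x,y)f_R(y).
\end{align*}
In particular $\Omega$ is antisymmetric.
\end{lemma}

\begin{proof}
In the coordinate $\zeta$ one checks that $f_L(x)(f_L(y)-k(x,y))=f_L(y)k(y,x)$ and $f_R(x)(f_R^*(y)-k(x,y))=-k(x,y)f_R(y)$.
\end{proof}

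\section{Higher equations of motion at all levels}

\subsection{The first-order system}
Let $K$ be a chain. Put $\tau_K=\tau$ if it is rooted and $\tau_K=0$ if it is free. For an edge $(x_i,x_{i+1})$, let $K^{(i)}$ be obtained by deleting the factor $k(x_i,x_{i+1})$ and setting $x_i=x_{i+1}=x$, where $x=t$ if $i=0$. Set $K^{(i)}=0$ if $(x_i,x_{i+1})$ is not an edge. Define
\begin{equation}\label{source}
\begin{split}
\tau\,\mc S(K)={}&v(t)^2[K^{(0)}\,|\,\mc W_0(t)]+\sum_{i=1}^{r-1}\int_\R v(x)^2[K^{(i)}\,|\,\mc W_i(x)V_\beta(t)]\,dx\\
&+v(t)\sum_{i=2}^r\Big(\tau_K[K\,|\,\mc J_i(t)]+(\tau_K-1)[K|_{x_i=t}\,|\,\mc J_i(t)]\Big).
\end{split}
\end{equation}
Variables that have been substituted are not integrated in the brackets. The last term is omitted if $\tau_K=1$ or if $x_i$ is not a variable of $K$.

Put $\mc B(K)=-\frac{\chi\kappa}2[k(x_\iota,s)K]$ if $x_\iota$ is a variable of $K$, and $\mc B(K)=0$ otherwise. With $N_0=N_{r+1}=0$, let
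\[
\hat u_m=u_m+\theta(N_{m+1}-N_m),\qquad\tilde u_m=\hat u_m+1+\tfrac{\chi^2}2\mathbf 1_{m\ge1}.
\]
To each chain we attach an identity:
\begin{align}
(D-u_m)F_{0,m}&=\theta F_{0,m+1}+(\mc S+\mc B)(K_{0,m}),\label{Ia}\\
(D-\tilde u_m)\widetilde F_m&=\theta\widetilde F_{m+1}+(\mc S+\mc B)(\widetilde K_m),\label{Ib}\\
\tfrac{\chi^2}2(F_{0,m}-F_{1,m})&=(u_m-\hat u_0)F_{1,m}+\theta F_{1,m+1}+(\mc S+\mc B)(K_{1,m}),\label{Ic}\\
\theta F_{j-1,m}&=(u_m-\hat u_{j-1})F_{j,m}+\theta F_{j,m+1}+(\mc S+\mc B)(K_{j,m})\quad(j\ge2).\label{Id}
\end{align}

\begin{theorem}\label{thm:system}
Let $\gamma\ne1$. The identity attached to a chain holds if $x_\iota$ is not one of its variables. The linear combinations of identities attached to
\[
K_{0,r}-\widetilde K_r\quad\text{(case A)},\qquad K_{0,m}-k(t,s)K_{1,m},\ \ m\ge1\quad\text{(case B)}
\]
also hold, the integrands of $\mc S$ and $\mc B$ being combined before integration. Derivatives are taken in the sense of distributions. All integrals converge absolutely, locally uniformly in $t$.
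\end{theorem}

Both combinations vanish at $x_\iota=s$, which is all that we use about them. We write the computations for a single chain and extend them by linearity.

\subsection{The identities at the regularized level}
Let $\dd(x,y)$ be the distance between $\log\zeta(x)$ and $\log\zeta(y)$ in $\C/2\pi\mathrm i\mathbb Z$. Conjugation preserves $\dd$. Fix a smooth nondecreasing $\phi$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $\phi_\eps(x,y)=\phi(\dd(x,y)/\eps)$, and let $\Phi_\eps$ be the product of $\phi_\eps$ over the edges of $K$. The function $K\Phi_\eps$ is bounded and Lipschitz for $\dd$. For $\widetilde K_m$ this follows from the last identity in \eqref{kid}.

The cutoff produces three kinds of remainder terms.
\begin{itemize}
\item[(E1)] Let $x=x_i$ be a variable. Write the part of $K\Phi_\eps$ that depends on $x$ as $f_L(x)f_R(x)\varphi(x)$, where $\varphi$ collects the cutoffs. Replace it by $\frac g2\sum^{(i)}_{y\ne x}(\varphi(x)-\varphi(y))\Omega(x,y)$.
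\item[(E2)] For an edge with one real end $a$ and one non-real end $x$, replace its cutoff by $(v(a)\partial_a+v(x)\partial_x)\phi_\eps(a,x)$. If $a=t$, read $\tau D$ for $v(a)\partial_a$.
\item[(E3)] For the edge $(t,x_1)$ with $x_1$ real, replace its cutoff by $(\tau-1)D\phi_\eps(t,x_1)$.
\end{itemize}
Let $\mc E_\eps$ be the sum of the brackets of all these terms.

\begin{lemma}\label{lem:reg}
For small $\eps$, the identities of Theorem~\ref{thm:system} hold after two changes. The first line on the right of \eqref{source} is replaced by $\mc E_\eps$, and all other integrands are multiplied by $\Phi_\eps$.
\end{lemma}

\begin{proof}
Take $\rho>0$ and include in $\Psi_\rho$ the prefactor that defines $\pps{\cdot}$. Stokes' formula gives
\begin{equation}\label{stokes}
\begin{split}
\tau_KD[K\Phi_\eps]_\rho={}&\int\Big(\tau_KD+\sum_i\partial_{x_i}v(x_i)\Big)(K\Phi_\eps\Psi_\rho)\prod_i\nu_i(dx_i)\\
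&+(\tau_K-1)v(t)\sum_i(\mu_{R,i}-\mu_{L,i})\big[K\Phi_\eps|_{x_i=t}\,\big|\,V_{\gamma e_i}(t)V_\beta(t)\big]_\rho ,
\end{split}
\end{equation}
where $\partial_xv(x)$ is the operator $f\mapsto\partial_x(vf)$. There is no boundary term at $p$ or $p'$, because $v$ vanishes there. There is none at $s$, because only $\mu_\iota$ jumps there and the kernel vanishes at $x_\iota=s$. There is none at infinity, because $v\partial_x$ is a smooth vector field on the Riemann sphere.

By \eqref{ibp}, writing $k$ for $k_\rho$ and omitting bounded kernels that tend to $0$,
\begin{align*}
\tau D\Psi&=g\textstyle\sum^{(1)}_yk(t,y)\Psi+\tau v(t)\sum_i(\mu_{R,i}-\mu_{L,i})\Psi^{i,t},\\
\partial_{x_i}(v\Psi)&=\Big(1-\tfrac\gamma2\ps{\alpha,e_i}-\tfrac{\gamma\kappa}2\delta_{i\iota}k(x_i,s)+\theta\delta_{i1}k(x_i,t)\\
&\qquad\qquad-2g\textstyle\sum^{(i)}_{y\ne x_i}k(x_i,y)+g\sum^{(i\pm1)}_yk(x_i,y)\Big)\Psi ,
\end{align*}
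where only the colours $1,\dots,r$ occur in the sums.

We let $\rho\to0$ after symmetrizing in $(x_i,y)$ the terms in which $y$ has colour $i$. For $y=\bar x_i$ this is the change of variable $x_i\to\bar x_i$. Since $K\Phi_\eps$ is Lipschitz and $\varkappa_\rho$ is symmetric, the pole at $y=x_i$ disappears. Every remaining kernel has at most one pole, and that pole is between adjacent colours. So Lemma~\ref{lem:simple} allows the passage to the limit. For $i\ge2$ we have $V_{\gamma e_i}(t)V_\beta(t)=V_{\beta+\gamma e_i}(t)$, which gives the second line of \eqref{source}. For $i=1$ this product is $O(\rho^\theta)V_{\beta+\gamma e_1}(t)$, and it disappears by Lemma~\ref{lem:simple}.

It remains to sort the other terms of \eqref{stokes}.

\emph{Cutoffs.} The operator $v(x)\partial_x+v(y)\partial_y$ annihilates $\phi_\eps(x,y)$ if $x,y$ are both real or both non-real. What is left is (E2) and (E3).

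\emph{Edges.} The same operator annihilates $k(x,y)$. An edge between two particles contributes the factor $gk(x_i,x_{i+1})+gk(x_{i+1},x_i)=g$. Since $Dk(t,x_1)=k(t,x_1)k(x_1,t)$, the edge $(t,x_1)$ contributes
\[
gk(t,x_1)+(\theta+\tau-1)k(x_1,t)=g+(\tau-1)(1-\theta)k(x_1,t)=g .
\]
This is where $\chi\in\{\gamma,\frac2\gamma\}$ is used.

\emph{Other points $y$ having the colour $i$ of a variable.} By Lemma~\ref{lem:anti} they give (E1). If $f_L=1$ or $f_R=\zeta$, the constant $f_L(y)=1$ or $f_R^*(y)=1$ has to be added and subtracted. By \eqref{kpz} this leaves the factor $-g(N_i-1)$.

\emph{Points of colour $m+1$.} They give $gK_{j,m+1}$. For $\widetilde K_m$ they give $g\widetilde K_{m+1}+gN_{m+1}\widetilde K_m$, because $\zeta(x)k(x,y)=\zeta(x)+k(x,y)\zeta(y)$. For $\widetilde K_m$ the derivative of $\zeta(x_m)$ also contributes the factor $1$, or $\tau$ if $m=0$.

\emph{Points of colour $j-1$, for a free chain.} They give $g(N_{j-1}K_{j,m}-K_{j-1,m})$ if $j\ge2$, and $\theta(K_{1,m}-K_{0,m})$ if $j=1$.

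Finally, the point $s$ gives $\tau\mc B$. Add these terms and divide by $\tau$, using
\[
1+g-\tfrac\gamma2\ps{\alpha,e_i}=\tau(u_i-u_{i-1}),\quad g=\tau\theta,\quad\theta=\tau\tfrac{\chi^2}2,\quad1+g=\tau\big(1+\tfrac{\chi^2}2\big).\qedhere
\]
\end{proof}

\subsection{Limit of the remainder terms}
By Lemma~\ref{lem:simple} and dominated convergence, the factors $\Phi_\eps$ can be removed from the terms other than $\mc E_\eps$. Theorem~\ref{thm:system} thus follows from the next lemma.

\begin{lemma}\label{lem:rem}
For $\gamma\ne1$, $\mc E_\eps$ is locally bounded in $t$, uniformly in $\eps$. As $\eps\to0$ it converges to the first line on the right of \eqref{source}, and the integrals in that line converge absolutely.
\end{lemma}

The rest of this section is the proof. If $x$ has two neighbours $a,a'$ in (E1), write
\[
\varphi(x)-\varphi(y)=\big(\phi_\eps(a,x)-\phi_\eps(a,y)\big)\phi_\eps(a',x)+\phi_\eps(a,y)\big(\phi_\eps(a',x)-\phi_\eps(a',y)\big).
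\]
In (E2) put $y=\bar x$. Each term of (E1) or (E2) is then attached to two points $x,y$ of one colour $j$ and to a point $a$ of colour $j\pm1$. Let $S=\{x,\bar x,y,\bar y\}$.

Lemma~\ref{lem:loc} gives the uniform bound. It also shows that, up to an arbitrarily small error, we may assume the following. The point $a$ is real and $\ps{\alpha_a,e_j}=-\gamma$. The points of $S$ are at distance of order $\eps$ from $a$. All other points stay at a fixed distance from $a$ and from each other. The analogous statement holds for (E3) with the pair $\{t,x_1\}$.

Put $X=x-a$ and $Y=y-a$, and let $\psi(X)=\phi(|X|/\eps|v(a)|)$. Suppose that $a$ has colour $j-1$. Since $k(a,x)\sim-v(a)/X$ and $k(x,y)\sim v(a)/(X-Y)$, the kernel is, to leading order, $v(a)^2K^{(j-1)}$ times
\begin{equation}\label{local}
\text{(E1)}\ \ \frac g2\,\frac{(\psi(X)-\psi(Y))(X+Y)}{XY(X-Y)},\qquad\text{(E2)}\ \ \frac{\partial_{\bar X}\psi}{X},\qquad\text{(E3)}\ \ (\tau-1)\frac{\psi'(X)}X .
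\end{equation}
If $a$ has colour $j+1$, the prefactor is $-v(a)^2K^{(j)}$, because $k(x,a)\sim v(a)/X$.

We claim that integrating (E1) and (E2) over $x,y$ turns the operators at $a,x,y$ into
\begin{equation}\label{claim}
c\big(\mu_j(a^-),\mu_j(a^+);\mu_{B,j}\big)\,V_{\alpha_a+\hat\gamma e_j}(a).
\end{equation}
For $a=t$ this is $\mc W_0$. For $a\ne t$, the point $a$ carries the measure $-\mu_{j\mp1}(a)da$, and the two orientations of an edge add up to $\mc W_i$.

The term (E3) occurs only for $\chi=\frac2\gamma$, and then $\tau=g$. By Lemma~\ref{lem:ope} it gives $V_{\beta+\gamma e_1}(t)$ times
\[
-(g-1)\int\frac{\psi'(X)}X|X|\,\mu_1(t+X)\,dX=(1-g)(\mu_{L,1}+\mu_{R,1}).
\]

The bounds of Lemma~\ref{lem:loc} hold for the absolute values of the kernels, integrated against Lebesgue measure, with the boundary terms of $\mc P$ removed. Fatou's lemma applied to these positive integrals gives the absolute convergence of the limits. It remains to prove \eqref{claim}.

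\subsubsection{The case $\gamma<1$}
Here $|S|=2$ by Lemma~\ref{lem:loc}. So either $x,y$ are real, or $y=\bar x$, in which case (E1) vanishes. The weight $\alpha_a+2\gamma e_j$ is admissible, and Lemma~\ref{lem:ope} applies with the factor $|XY|^g|X-Y|^{-2g}$. Write $\mu_\pm=\mu_j(a^\pm)$.

In (E1) we restrict by symmetry to $Y=\pm uX$ with $0<u<1$. We have $\int_0^\infty(\psi(X)-\psi(uX))\frac{dX}X=\ln\frac1u$. The coefficient is therefore
\[
(\mu_-^2+\mu_+^2)\int_0^1\ln\tfrac1u\ \partial_u\frac{u^g}{(1-u)^{2g}}\,du-2\mu_-\mu_+\int_0^1\ln\tfrac1u\ \partial_u\frac{u^g}{(1+u)^{2g}}\,du .
\]
After integration by parts the two integrals are the beta integrals $B(g,1-2g)$ and $\frac12B(g,g)=B(g,1-2g)\cos\pi g$. In polar coordinates, (E2) gives
\[
-\mu_{B,j}\int_0^\pi(2\sin\vartheta)^{-2g}d\vartheta=-\mu_{B,j}B(g,1-2g)\sin\pi g .
\]
The sum is \eqref{c1}. The same constants appear in \cite{C1,CH2}.

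\subsubsection{The case $\gamma>1$}\label{sec:large}
Write $S=\xi+e^{-u}\sigma$, where $\xi\in\R$ and the shape $\sigma$ is centred with $\max|\sigma|=\frac12$. With $m=|S|$, Lebesgue measure becomes $e^{(1-m)u}d\xi\,du\,d\sigma$. By Lemma~\ref{lem:loc} we may restrict to a compact set of shapes with distinct points, and to $u\ge u_*$, with $u_*$ as in Lemma~\ref{lem:refl}.

On this region \eqref{local} is, to leading order, $\mathsf w(\sigma)\psi'(\xi-a)/(\xi-a)$. Here $\mathsf w=g\,\Re(x-y)/(x-y)$ for (E1) and $\mathsf w=\frac12$ for (E2). Integrate over $u$ by Lemma~\ref{lem:refl}, and then over $\xi$ on each side of $a$. We obtain $V_{\alpha_a+\hat\gamma e_j}(a)$ with the coefficient $\tilde\mu(\mu_-)+\tilde\mu(\mu_+)$, where
\[
\tilde\mu(\mu)=\int\mathsf w(\sigma)\,\mathsf n(\sigma)\,\Theta(\sigma,\mu)\,d\sigma .
\]
The integral includes the sum over (E1), (E2) and over the real or non-real nature of $x,y$. The factor $\mathsf n$ is $\mu^2$, $\mu\mu_{B,j}$ or $\mu_{B,j}^2$ for (E1), and $-\mu_{B,j}$ for (E2). Fatou's lemma, used as above, gives $\int\Theta(\sigma,0)d\sigma<\infty$. Hence $\tilde\mu$ is holomorphic for $\Re\mu>0$, continuous for $\Re\mu\ge0$, and $O(1+|\mu|^2)$.

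The function $\tilde\mu$ depends only on $\gamma$ and $\mu_B=\mu_{B,j}$, so we can identify it in the case $n=2$. We use the following special case of the boundary BPZ theorem of \cite{Ang}, stated in our normalization. The Liouville coupling constant is $\sqrt2\gamma$.

\begin{thmA}
Let $n=2$, $\chi=\gamma$ and $p,p'\in\R$. Assume the Seiberg bounds and positive cosmological constants. Suppose that $\mu_{L,1}$ and $\mu_{R,1}$ equal $\sqrt{\mu_B/\sin\pi g}$ times $\cos\vartheta$ and $\cos(\vartheta+\pi g)$ respectively. Then
\[
\Big(\frac1g\partial_t^2+\sum_{x\in\{p,p',s\}}\Big(\frac{\partial_x}{t-x}+\frac{\Delta_{\alpha_x}}{(t-x)^2}\Big)\Big)\ps{V_\beta(t)\mathbf V}=0 .
\]
\end{thmA}

By M\"obius covariance, this is the Gauss equation $\mc L\mc H=0$. On the other hand, we have now proved Theorem~\ref{thm:system} with $\tilde\mu(\mu)+\tilde\mu(\mu')$ in place of $c$. The purely algebraic elimination \eqref{RA} below then gives, for $n=2$,
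\[
\mc L\mc H=g\,v(t)^2(1-z)\big(\tilde\mu(\mu_{L,1})+\tilde\mu(\mu_{R,1})\big)\pps{V_{\beta+\hat\gamma e_1}(t)} .
\]
The last factor is nonzero when the cosmological constants are positive.

It follows that $f(\vartheta)=\tilde\mu(\sqrt{\mu_B/\sin\pi g}\cos\vartheta)$ satisfies $f(\vartheta+\pi g)=-f(\vartheta)$ on a real interval. The function $f$ is even and holomorphic on the strip $|\Re\vartheta|<\frac\pi2$, whose width exceeds $\pi g$. So it extends to an entire antiperiodic function of size $O(e^{2|\Im\vartheta|})$. Its Fourier modes are $\cos((2l+1)\vartheta/g)$ with $l\ge0$. Since $3/g>2$, we get $f=C\cos(\vartheta/g)$.

Finally let $\mu\to+\infty$. After averaging over conjugation the terms (E1) are nonnegative, because $\Re\,\mathsf w\ge0$. The one with $x,y$ real is at least a constant times $\mu^{1/g}$, as one sees by shifting $\lambda$ by $\ln\mu$ in \eqref{Theta}. The term (E2) is bounded. Hence $\tilde\mu\to+\infty$ and $C>0$. This proves \eqref{claim} with \eqref{c2}, and completes the proofs of Lemma~\ref{lem:rem} and Theorem~\ref{thm:system}.\qed

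\section{From the equations of motion to the hypergeometric equation}

\subsection{Proof of Theorem~\ref{thm:hem}}
Put $P_m(X)=\prod_{l=m+1}^r(X-u_l)$ and $u'_m=1-A_m$, so that $z\prod_m(D+A_m)=\prod_m(D-u'_m)\,z$. We have
\[
\theta(N_{m+1}-N_m)=\tfrac\chi2\ps{2Q-\alpha-\alpha'-\beta^*-\beta,h_m},
\]
together with $\ps{\omega_1,h_m}=\delta_{m0}-\frac1n$ and $\ps{\omega_r,h_m}=\frac1n-\delta_{mr}$.

\subsubsection{Case A}
These formulas give $\tilde u_m=u'_m+\frac{\chi\kappa}2\delta_{mr}$. Since $k(x,s)(1-\zeta(x))=-\zeta(x)$, we have $\mc B(K_{0,r}-\widetilde K_r)=\frac{\chi\kappa}2\widetilde F_r$. The identity attached to $K_{0,r}-\widetilde K_r$ therefore reads
\[
(D-u_r)F_{0,r}-(D-u'_r)\widetilde F_r=\mc S(K_{0,r}-\widetilde K_r).
\]
Express $F_{0,r}$ and $\widetilde F_r$ through $\mc H$ and $z\mc H$ by iterating \eqref{Ia} and \eqref{Ib} for $m<r$. This gives
\begin{equation}\label{RA}
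\mc L\mc G=\theta^r\mc S(K_{0,r}-\widetilde K_r)+\sum_{m=0}^{r-1}\theta^m\Big(P_m(D)\,\mc S(K_{0,m})-\prod_{l=m+1}^r(D-u'_l)\,\mc S(\widetilde K_m)\Big).
\end{equation}

\subsubsection{Case B}
Now $u'_m=\hat u_m+b\,\delta_{m0}$. Set $F_{j,j-1}=\mc H$ and
\[
Y_{j,m}=(u_m-u'_{j-1})F_{j,m}+\theta F_{j,m+1}\qquad(1\le j\le r+1,\ \ j-1\le m\le r).
\]
For $j\ge2$, \eqref{Id} says that $Y_{j,m}=\theta F_{j-1,m}-\mc S(K_{j,m})$. By \eqref{kpz} this remains true for $m=j-1$, without the term $\mc S$.

Consider the polynomials $\Pi_j(X)=\sum_{m\ge j-1}\theta^{m-j+1}P_m(X)F_{j,m}$. From $(X-u_m)P_m=P_{m-1}$ we get
\[
(X-u'_{j-1})\Pi_j=P_{j-2}\mc H+\sum_{m\ge j-1}\theta^{m-j+1}P_mY_{j,m}.
\]
For $j\ge2$ the right-hand side equals $\Pi_{j-1}-\sum_{m\ge j}\theta^{m-j+1}P_m\mc S(K_{j,m})$. Starting from $\Pi_{r+1}=\mc H$, we obtain
\begin{equation}\label{poly}
\sum_{m=0}^r\theta^mP_mY_{1,m}=\Big(\prod_{l=0}^r(X-u'_l)-P_{-1}\Big)\mc H+\sum_{2\le j\le m\le r}R_{j,m}\,\mc S(K_{j,m}),
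\end{equation}
where $R_{j,m}(X)=\theta^{m-j+1}P_m(X)\prod_{l=0}^{j-2}(X-u'_l)$.

Let $\mathsf k=k(t,s)=\frac z{z-1}$ and $D'=D+b\mathsf k=(1-z)^{-b}D(1-z)^b$. Put $T_0=\mc S(K_{0,0})$, and $T_m=\mc S(K_{0,m}-\mathsf kK_{1,m})$ for $m\ge1$. We have $k(x,s)(k(t,x)-\mathsf k)=\mathsf k\,(k(t,x)-1)$. So \eqref{Ia} minus $\mathsf k$ times \eqref{Ic} reads
\[
(D'-u_m)F_{0,m}=\theta F_{0,m+1}-\mathsf kY_{1,m}+T_m .
\]
This also holds for $m=0$, because $Y_{1,0}=-b\mc H$. Iterating gives
\[
P_{-1}(D')\mc H=\sum_m\theta^mP_m(D')(T_m-\mathsf kY_{1,m}).
\]
Multiply the coefficients of \eqref{poly} by $\mathsf k$ and let $X=D'$ act on them from the left. Substitute the result in the last display and multiply by $(1-z)^b$. Since $1-\mathsf k=\frac1{1-z}$, we find
\begin{equation}\label{RB}
\mc L\mc G=\sum_{m=0}^r\theta^mP_m(D)\big((1-z)^bT_m\big)+\sum_{2\le j\le m\le r}R_{j,m}(D)\big(z(1-z)^{b-1}\mc S(K_{j,m})\big).
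\end{equation}
This proves Theorem~\ref{thm:hem}.\qed

\subsection{Proof of Theorem~\ref{thm:bpz}}
The value $\mu_i^*$ corresponds to $\vartheta=\frac{\pi g}2$. Hence $c(\mu_i^*,\mu_i^*;\mu_{B,i})=0$ in both \eqref{c1} and \eqref{c2}. Under the hypotheses, all the fields $\mc W_0$, $\mc J_i$, $\mc W_i$ therefore vanish, and $\mc L\mc G=0$ for $\gamma\ne1$.

For $\gamma=1$, let $\gamma\uparrow1$ while keeping the type of each arc. The Seiberg bounds are open conditions. The function $\mc G$ converges pointwise and locally boundedly, by the remark after \eqref{girs}. So the equation passes to the limit in the sense of distributions. Its leading coefficient does not vanish, so its solutions are analytic.\qed

\subsection{Proof of Theorem~\ref{thm:three}}
Parametrize $\mu_{L,1},\mu_{R,1}$ by $\vartheta,\vartheta'$. The quadratic relation in \eqref{old} becomes
\[
(\cos\pi g-\cos(\vartheta+\vartheta'))(\cos\pi g-\cos(\vartheta-\vartheta'))=0 .
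\]
So one of $\vartheta\pm\vartheta'$ equals $\pm\pi g$, and $\mc W_0=0$ for every $\gamma\ne1$. Also $\mc J_2=0$. The only term left in \eqref{RA} is the one containing $\mc W_1$, and it is \eqref{three}.

In the example $c_1\equiv0$. Thus $\mc W_1=0$ on $\{\zeta>0\}$. On $\{\zeta<0\}$ we have $\mc W_1=-\mu_1^*c_2V_{\gamma e_1+\hat\gamma e_2}$, where the constant $c_2$ is nonzero by \eqref{c1} and \eqref{c2}. On this arc $v^2$, $k(t,\cdot)$, $1-\zeta$ and the correlation function \eqref{girs} are all positive. So the integral is nonzero.\qed

\appendix

\section{Fusion estimates and auxiliary limits}

Throughout, $t$ lies in a compact set away from $p,p',s$, and the number of particles is bounded. We allow $\rho=0$. Constants do not depend on $\rho$ or $\eps$.

\subsection{A fusion estimate for any number of points}
For $\ell\ge\ell_0$, partition the configuration into the connected components of the graph $\{d_\rho(x,y)\le2^{-\ell}\}$. Choose $\ell_0$ so that no block contains two fixed points. A \emph{cluster} is a block with at least two points. Its \emph{lifetime} $n_T$ is the number of $\ell$ for which $T$ is a block, and $R_T=2^{-\ell}$ for the last such $\ell$. A cluster is either equal to its mirror image or disjoint from it, and $n_{\bar T}=n_T$.

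The \emph{type} of a configuration records which particles are real, the clusters, and their lifetimes. There are finitely many possibilities apart from the lifetimes. Placing the sub-blocks of each cluster one after another shows that a type has spherical volume at most $C\prod_T2^{-n_T(|T|-1)}$.

Let $m_i(T)$ be the number of particles of colour $i$ in $T$. We assign to each cluster \emph{effective charges} $\tm_i(T)=\tm_i(\bar T)\ge0$, and we take $\tm_i=m_i$ on singletons. We require that
\[
\pi_i(T):=\sum_{T'}\tm_i(T')-\tm_i(T)\ge0,
\]
where $T'$ runs over the maximal proper sub-blocks of $T$. If $T$ contains a fixed point of weight $\alpha_*$, put $\tilde\alpha_T=\alpha_*+\gamma\sum_i\tm_i(T)e_i$ and $\delta(T)=\Delta_{\tilde\alpha_T}-\Delta_{\alpha_*}$. Otherwise put $\tilde\alpha_T=\gamma\sum_i\tm_i(T)e_i$ and $\delta(T)=\Delta_{\tilde\alpha_T}-1$.

\begin{lemma}\label{lem:fusion}
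The integral of $|\Psi_\rho|$ over the configurations of a given type is at most $C\prod_T2^{-n_T\delta(T)}$.

Suppose in addition that $S=\bar S$ is a cluster of particles with $\tilde\alpha_S=\frac2\gamma e_j$ and $\pi_j(S)>0$, so that $\delta(S)=0$. Then the same bound holds for the sum over $n_S$, the other lifetimes being fixed.
\end{lemma}

\begin{proof}
By Fatou's lemma we may take $\rho>0$. Drop the boundary terms of $\mc P$ and integrate over $\mathbf c$. Let $M_i$ be the measure $V_{\gamma e_i}d^2x$ at $\mathbf c=0$, and let $m_i$ be the total number of particles of colour $i$. Then
\[
|\Psi_\rho|\le C\,\E\Big[\prod_xU_{\alpha_x}(x)\big|_{\mathbf c=0}\prod_iM_i(\HH)^{-(m_i-N_i)/2}\Big].
\]
For each cluster choose a ball $\mathsf B_T=\mathsf B_{\bar T}\subset\HH$, with centre $y_T$ and radius of order $R_T$. Take it within $CR_T$ of $T\cup\bar T$, and at distance at least $R_T/C$ from $\R$ and from all the points. Choose a ball $\mathsf B_0$ of size of order one in the same way. Since $\sum_T\pi_i(T)\le m_i$ and $N_i<0$, there are $s_i>0$ with
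\[
M_i(\HH)^{-(m_i-N_i)/2}\le M_i(\mathsf B_0)^{-s_i}\prod_TM_i(\mathsf B_T)^{-\pi_i(T)/2}.
\]

Write $M_i(\mathsf B_T)=R_T^{\gamma q}e^{\gamma\ps{e_i,X_{R_T}(y_T)}}W_{i,T}$. On $\mathsf B_T$ the field $Z_T=X_\rho-X_{R_T}(y_T)$ has covariance $\ln(R_T/d_\rho)+O(1)$. By Kahane's inequality, the negative moments of $W_{i,T}$ are bounded. The covariance of $Z_T$ with each $X_\rho(x)$, for $x$ in the configuration, is bounded. So is its covariance with each $X_{R_{T'}}(y_{T'})$, because $R_{T'}+d(y_{T'},\mathsf B_T)\ge R_T/C$.

Apply Girsanov's theorem to the product of all the exponentials of these Gaussian variables. It changes the $W_{i,T}$ and the $M_i(\mathsf B_0)$ only by bounded factors. The variance of the total exponent is $\frac{\ln2}2\sum_\ell\sum_T|\tilde\alpha_T|^2+O(1)$, where $T$ runs over the blocks at scale $2^{-\ell}\ge\rho$. Collecting the powers of $\rho$ and of the $R_T$, we obtain
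\[
|\Psi_\rho|\prod_x(1+|x|^2)^{\Delta_{\alpha_x}}\le C\prod_T2^{-n_T(\Delta_{\tilde\alpha_T}-\sum_{x\in T}\Delta_{\alpha_x})}.
\]
Since $\Delta_{\gamma e_i}=1$, multiplying by the volume proves the first claim.

For the second, let $B=\frac\gamma2\ps{e_j,X_{R_S}(y_S)+Q\ln R_S}$. Replace $\pi_j(S)$ by $\pi_j(S)\pm\eta$ according to the sign of $B$, with $\eta$ small, and adjust $s_j$. This inserts a factor $e^{-\eta|B|}$ in the expectation. After the Girsanov transform, $B$ is Gaussian. Up to bounded errors and terms independent of $n_S$, its mean is $(1-g)n_S\ln2$ and its variance is $2g\,n_S\ln2$.

The covariances of $B$ with the fields $Z_T$, and with the field on $\mathsf B_0$, are bounded. Hence, given $B$, the negative moments above are at most $C\exp(C|B-\E B|/\operatorname{Var}B)$. Such a weight only shifts the mean of $B$ by a bounded amount. Finally $\sum_{n_S}\E e^{-\eta|B|}\le C$, because a Gaussian random walk with nonzero drift has a bounded Green function.
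\end{proof}

\subsection{Power counting}
Fix a small $\eta>0$, and $M\in(1,\frac1g)$ close to $\frac1g$. Take $\tm_i(T)=\min(m_i(T),\eta)$ if $T$ contains $p$ or $p'$, or if $T$ contains $s$ and $i=\iota$. Take $\tm_i(T)=\min(m_i(T),M)$ otherwise. Then $\pi_i\ge0$.

Let $\col(T)$ be the number of colours in $T$, including the colour $0$. We have
\[
\Delta_{\alpha_*+\gamma\sum\tm_ie_i}-\Delta_{\alpha_*}=\sum_i\tm_i\big(\tfrac\gamma2\ps{Q-\alpha_*,e_i}-g\tm_i\big)+g\sum_i\tm_i\tm_{i+1}.
\]
This gives three facts.
\begin{itemize}
\item[(a)] If $T$ contains $p$ or $p'$, then $\delta(T)>0$.
\item[(b)] If $T$ contains $s$, then $\delta(T)>\col(T)-1$. If moreover $T$ contains two adjacent colours but not the colour $\iota$, then $\delta(T)>\col(T)$.
\item[(c)] In all other cases $\delta(T)=\col(T)-1+\mathsf e(T)$, where
\[
\mathsf e(T)=\sum_{i:\,m_i\ge1}(\tm_i-1)(1-g\tm_i)+g\sum_{i\ge1}\tm_i\tm_{i+1}+\theta\,\tm_1\mathbf 1_{t\in T}.
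\]
\end{itemize}
Every term of $\mathsf e(T)$ is nonnegative, and $\theta\ge g$. So if $T$ contains the colour $j$ and an adjacent colour,
\begin{equation}\label{margin}
\mathsf e(T)-1\ge(\tm_j-2)(1-g\tm_j).
\end{equation}
Suppose $m_j(T)\ge2$. For $\gamma<1$ we have $M>2$, so the right-hand side is nonnegative and vanishes only if $m_j(T)=2$. For $\gamma\ge1$ it tends to $0$ as $M\uparrow\frac1g$.

For a set $E$ of points, let $\Lambda(E)$ be the product of $2^{n_T}$ over the clusters $T\supset E$ that contain neither $p$ nor $p'$. Then $|k_\rho(x,y)|\le C\Lambda(x,y)$. For $\rho=0$ we have $\Lambda(E)\asymp1+1/\operatorname{diam}_\dd E$.

Call a kernel \emph{simple} if it is bounded by $C\prod\Lambda(x,y)$. The product runs over a set of edges, each joining colours $i$ and $i+1$, with at most one edge for each $i\ge0$. Chains are simple, by \eqref{kid}. When a kernel is bounded by $C\prod_T2^{n_T\deg(T)}$, we call $\delta(T)-\deg(T)$ the \emph{exponent} of $T$.

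\begin{lemma}\label{lem:simple}
A simple kernel is integrable against $|\Psi_\rho|$. The configurations having some lifetime at least $R$ contribute $o(1)$ as $R\to\infty$, uniformly in $\rho$. Consequently, pointwise limits as $\rho\to0$ can be taken under the integral.

The same holds with the weight $\beta+\gamma e_i$ at $t$, for the following kernels:
\begin{itemize}
\item bounded kernels, if $i\ge1$;
\item chains $K$, if $i\ge2$;
\item $K|_{x_i=t}$, if $i\ge2$ and either $\theta=1$ or $K$ is free.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fusion} it suffices to show that all exponents are positive. In case (a), $\deg(T)=0$. In the other cases $\deg(T)$ is the number of edges in $T$, which is at most $\col(T)-1$. This settles (b). In case (c), equality forces $T$ to contain two adjacent colours or a repeated colour, and then $\mathsf e(T)>0$.

For the second part, regard the weight $\beta+\gamma e_i$ as a particle of colour $i$ glued to $t$, the pair forming a singleton. Lemma~\ref{lem:fusion} holds with $\delta(T)$ lowered by $\Delta_{\beta+\gamma e_i}-\Delta_\beta=1+\theta\delta_{i1}$ for the clusters containing $t$.

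If $i=1$, such a cluster has $\col(T)\ge3$ or $\tm_1>1$, so $\delta(T)>1+\theta$. Let $i\ge2$. The exponent is $\col(T)-2-\deg(T)+\mathsf e(T)$. It is positive when $\deg(T)\le\col(T)-2$, since it could vanish only if $T$ were the glued pair. If $\deg(T)=\col(T)-1$, then $T$ contains all the edges from colour $0$ to colour $i$, so the chain is rooted. If $\theta=1$, then $\mathsf e(T)\ge1+g$. Otherwise $x_i$ is distinct from the glued particle, so $m_i(T)\ge2$. Then \eqref{margin} holds with an additional $\theta$ on the right, and again $\mathsf e(T)>1$.
\end{proof}

Now consider a term of (E1) or (E2), with its points $a,x,y$, its colour $j$, and $S=\{x,\bar x,y,\bar y\}$. Call $T_*=\{a\}\cup S$ \emph{resonant} if $a$ is real, $\ps{\alpha_a,e_j}=-\gamma$ and, when $\gamma<1$, $|S|=2$. For (E3) the resonant set is $T_*=\{t,x_1\}$.

\begin{lemma}\label{lem:loc}
Let $\gamma\ne1$. The absolute integral of each remainder term is bounded uniformly in $\eps$. Moreover:
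\begin{enumerate}
\item The types without a resonant cluster contribute $o(1)$ as $\eps\to0$.
\item Among the other types, those in which a cluster other than $T_*$ and $S$ has lifetime at least $R$ contribute $o(1)$ as $R\to\infty$, uniformly in $\eps$. If $\gamma<1$, the same holds for the types with $n_S\ge R$.
\item For (E1) and (E2) with $\gamma>1$, the types with $n_S\le C\ln\ln\frac1\eps$ contribute $o(1)$ as $\eps\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with (E1) and (E2). The kernel vanishes unless
\begin{equation}\label{supp}
\min(\dd(a,x),\dd(a,y))\le2\eps\quad\text{and}\quad\max(\dd(a,x),\dd(a,y))\ge\eps .
\end{equation}
In that case $\operatorname{diam}_\dd\{a,x,y\}\le2\eps+\dd(x,y)$, and hence
\[
|\phi_\eps(a,x)-\phi_\eps(a,y)|\,\Lambda(x,y)\le C\Lambda(a,x,y).
\]
Use the second form of $\Omega$ in Lemma~\ref{lem:anti}. Each of its two terms gives a kernel bounded by $\Lambda(a,x,y)$ times a simple kernel, one of whose edges joins $a$ to $x$ or to $y$. The same bound holds for (E2), where $\Lambda(a,x,\bar x)\asymp1/\eps$.

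Only the clusters $T\supset\{a,x,y\}$ need a new argument. They satisfy $\deg(T)\le\col(T)$. In case (a) the degree is still $0$.

In case (b) we are done unless $T$ contains the colour $\iota$. If it does, the vanishing of the kernel at $s$ lowers $\deg(T)$ by one. For $j\ne\iota$ this comes from the factor $d(x_\iota,s)$. For $j=\iota$, apply the second form of $\Omega$ by linearity, with $f_R=1-\zeta$ in case A or $f_L=k(t,\cdot)-k(t,s)$ in case B. (In case B the cutoff at $t$ equals $1$ near $s$.) Each term then contains this function evaluated at $x$ or at $y$.

In case (c) the exponent is at least the right-hand side of \eqref{margin}. In each of the following situations there is an additional gain, which stays bounded below as $M\to\frac1g$.
\begin{itemize}
\item $T\ne\bar T$. Then $\bar T$ has the same lifetime and lacks the edge between the colours of $a$ and $x$. Its exponent is at least $1$.
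\item $T$ contains a third colour. Then either a further pair of adjacent colours adds at least $g$ to $\mathsf e(T)$, or $\deg(T)\le\col(T)-1$.
\item $T$ contains $\bar a\ne a$. This adds at least $g(\min(2,M)-1)$.
\item $a=t$ and $\theta=1$. This adds at least $1-g$.
\end{itemize}
So all exponents are positive, once those of mirror clusters are added together, except for that of a resonant cluster. Each fixed type violates \eqref{supp} for small $\eps$. Dominated convergence now gives (1).

Suppose that $T_*$ is a resonant cluster. Let $\Sigma$ be the sum of the lifetimes of the clusters other than $T_*$ and $S$. By \eqref{supp},
\[
|n_{T_*}-\log_2\tfrac1\eps|\le C+\Sigma .
\]
So $n_{T_*}$ takes at most $C(1+\Sigma)$ values once the other lifetimes are given. For $\gamma<1$ its exponent is $0$ and all the others are positive. This gives the uniform bound and (2).

For $\gamma>1$, replace $M$ by $\widehat M=\frac1g$ for the colour $j$ in the clusters containing $S$. This is allowed because $\widehat M<2$, and it gives $\pi_j(S)>0$ when $S$ is a cluster. The exponents of $S$ and $T_*$ become $0$ and the others stay positive. Sum over $n_S$ by the second part of Lemma~\ref{lem:fusion}, and conclude as before. For (3), take $\widehat M$ slightly larger than $\frac1g$. The exponent of $T_*$ is then positive by \eqref{margin}, so the contribution is at most a positive power of $\eps$ times a power of $\ln\frac1\eps$.

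For (E3) we have $\theta=1$. The kernel is bounded by $\Lambda(t,x_1)$ times a simple kernel and is supported on $\dd(t,x_1)\asymp\eps$. By (c), the exponent is $0$ for $\{t,x_1\}$ and positive for larger clusters. The argument for $\gamma<1$ applies.
\end{proof}

\subsection{Fusion with a reflected weight}

\begin{lemma}\label{lem:refl}
Let $\gamma>1$. Fix a configuration of distinct points containing a real point $a$ with $\ps{\alpha_a,e_j}=-\gamma$. Fix a conjugation-invariant set $\sigma$ of $m\ge2$ points in the open unit disk. Let $\Psi(\xi,u)$ be the correlation function with additional particles of colour $j$ at $\xi+e^{-u}\sigma$. Let $\widehat\Psi$ be the one without them and with the weight $\alpha_a+\frac2\gamma e_j$ at $a$. Set $e^{-u_*}=|\xi-a|/\ln\frac1{|\xi-a|}$. Then, as $\xi\to a^\pm$,
\[
\frac1{|\xi-a|}\int_{u_*}^\infty e^{(1-m)u}\Psi(\xi,u)\,du\longrightarrow\Theta(\sigma,\mu_j(a^\pm))\,\widehat\Psi,
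\]
where
\begin{equation}\label{Theta}
\Theta(\sigma,\mu)=C_\sigma\int_\R e^{(m-1/g)\lambda}\,\E\exp\big(-\mu e^\lambda L_\sigma-\mu_{B,j}e^{2\lambda}M_\sigma\big)\,d\lambda .
\end{equation}
The constant $C_\sigma>0$ and the law of the positive finite variables $(L_\sigma,M_\sigma)$ depend only on $\gamma$ and $\sigma$. The left-hand side, with $|\Psi|$ in place of $\Psi$, is bounded locally uniformly in the data.
\end{lemma}

\begin{proof}
Translate so that $\xi=0$. Use the background metric of \cite{CH2}, for which the free field has covariance $-\ln|x-y||x-\bar y|$ in the unit half-disk. There the field is the sum of its averages over half-circles, which form a Brownian motion, and of an independent lateral field \cite{DMS,KRV2}. The lateral field is stationary under dilations. It is mixing, since its covariance decays.

Let $\Phi$ be the field, including $\mathbf c$, shifted by the given configuration and by a weight $\frac2\gamma e_j$ at $0$. Let $\Phi_u$ be its average on the half-circle of radius $e^{-u}$, and put $B_u=\frac\gamma2\ps{e_j,\Phi_u-uQ}$. This is a Brownian motion of variance $2g$ per unit time. Its drift is $1-g>0$ for $e^{-u}<|a|$. Before that its drift is $1-2g<0$, apart from a bounded initial time. Hence $B_{u_*}\to-\infty$ in probability.

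Put $\varpi=m-\frac1g>0$ and
\[
\mathsf h(x)=-\sum_{y\in\sigma}\ln|x-y|+\varpi\ln\max(|x|,1)+\tfrac1g\ln|x| .
\]
This function tends to $0$ at infinity and has mean zero on the unit circle. Insert $e^{\varpi B_u}e^{-\varpi B_u}$ in the correlation function and apply Girsanov's theorem to the second factor together with the vertex operators. The power of $e^u$ that comes out is $g((m-\varpi)^2-m)+\varpi(1+g)=m-1$. The interaction with $a$ gives $|a|^{g(m-\varpi)}=|a|$. Thus, uniformly in $u\ge u_*$,
\[
e^{(1-m)u}\Psi(\xi,u)=(1+o(1))\,C'_\sigma\,|a|\,\widehat{\mc C}\int e^{\ps{\hat{\mathbf s},\mathbf c}}\,\E\big[e^{\varpi B_u}e^{-\mc P_u}\big]d\mathbf c .
\]
Here $\mc P_u$ is the potential of $\Phi+\gamma e_j\mathsf h(e^u\cdot)$. The quantities $\widehat{\mc C}$, $\hat{\mathbf s}$ and $\widehat{\mc P}$ are the prefactor, charge and potential in the Girsanov form of $\widehat\Psi$.

Disintegrate $du\otimes\mathbb P$ on $\{u\ge u_*\}$ along the value $\lambda$ of $B_u$, as $\int\mathbb P_\lambda\,d\lambda$. Given $B$ up to time $u_*$, the mass of $\mathbb P_\lambda$ is the Green function of $B$. It is at most $\frac1{1-g}$, with equality when $B_{u_*}<\lambda$. In that case, by time reversal of Brownian bridges, $B_{u+\cdot}-\lambda$ is a two-sided Brownian motion with drift $1-g$. Its backward half is stopped at its last visit to $B_{u_*}-\lambda$. Also, the marginal law of the field under $\mathbb P_\lambda$ has a density with respect to $\mathbb P$. This density is a local time, so it is bounded in $L^2$.

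Write $\mc P_u=\mc P^{\rm in}+\mc P^{\rm out}$, where $\mc P^{\rm in}$ is the part of colour $j$ in $\{|x|<e^{-u_*}\}$. Rescale by $e^u$. Since $B_{u_*}\to-\infty$, under $\mathbb P_\lambda$ the variable $\mc P^{\rm in}$ converges in law to $\mu_j(a^\pm)e^\lambda L_\sigma+\mu_{B,j}e^{2\lambda}M_\sigma$. Here $L_\sigma$ and $M_\sigma$ are the boundary and bulk masses built from the two-sided motion, the lateral field and $\mathsf h$. They are finite near infinity because the drift is positive. They are finite near $0$ because $\mathsf h$ cancels the weight $\frac2\gamma e_j$ there, and near $\sigma$ because $\gamma e_j$ is admissible.

Next, $\mc P^{\rm out}\to\widehat{\mc P}$ in $\mathbb P$-probability, uniformly in $u\ge u_*$. For a colour $i\ne j$, the charges added along $e_j$ multiply the density by a bounded factor that converges pointwise, since $\ps{e_i,e_j}\le0$. For the colour $j$, compare the density near $0$ with that of $\widehat{\mc P}$. The ratio is bounded on $\{|x|\ge|a|\}$, and is at most a power of $\ln\frac1{|a|}$ on $\{e^{-u_*}\le|x|\le|a|\}$. The limiting mass of $\{|x|\le|a|\}$ is at most a positive power of $|a|$ in probability, because $\alpha_a+\frac2\gamma e_j$ is admissible. By the $L^2$ bound, the convergence also holds under $\mathbb P_\lambda$.

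The two limits are independent. Indeed, $\widehat{\mc P}$ is approximated in probability by functions of the field that involve $B$ only up to a fixed time. The two-sided motion is independent of such functions. The lateral field dilated by $e^u$ is asymptotically independent of them, by mixing.

Finally, bound $|e^{-\mc P_u}|$ by keeping only the bulk masses of a fixed ball and the mass of colour $j$ of a ball of size $e^{-u}$ inside $\{|x|<e^{-u}\}$. After division by $e^{\gamma\ps{e_i,\mathbf c}}$ and $e^{2\lambda}$ respectively, these masses have bounded negative moments of all orders under $\mathbb P_\lambda$. Since $\varpi>0$ and $\ps{\hat{\mathbf s},\omega_i}>0$, this dominates the integrand in $(\mathbf c,\lambda)$. The bound and the limit follow, with $C_\sigma=C'_\sigma/(1-g)$.
\end{proof}

\end{document}
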